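\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbV}{\mathbb V}
\newcommand{\calh}{\mathcal H}
\newcommand{\cale}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\abr}[1]{\langle #1\rangle}

\title{A short proof of the asymptotic expansion of a Hurst index estimator for an SDE driven by fBm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
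We give a short proof of Yamagishi's asymptotic expansion for the quadratic variation estimator of the Hurst index of a stochastic differential equation driven by a fractional Brownian motion with $H>1/2$. The original proof combines the expansion theory of Skorohod integrals, a perturbation theorem and a calculus of weighted graphs. We use instead one estimate for weighted sums, together with two Gaussian integrations by parts in each summand of the leading term. The argument also improves the remainder from $o(n^{-1/2})$ to $O(n^{-\beta})$ for every $\beta<H$, and it removes one of the assumptions.
\end{abstract}

\noindent{\small\textbf{Keywords:} fractional Brownian motion, Hurst index, second-order difference, Edgeworth expansion, mixed normal limit, Gaussian integration by parts}

\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) with Hurst index $H\in(1/2,1)$, and let $X$ solve the scalar equation
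\begin{equation}\label{eq:sde}
 dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0\in\bbR,\qquad t\in[0,1].
\end{equation}
Integrals against $B$ are taken in Young's sense; see \cite{NR02} for existence and uniqueness. The index $H$ can be estimated by comparing second-order differences of $X$ on two grids:
\begin{equation}\label{eq:estimator}
 \mathbf V^{(2)}_n=\sum_{\nu=1}^{n-1}\bigl(X_{\frac{\nu+1}n}-2X_{\frac\nu n}+X_{\frac{\nu-1}n}\bigr)^2,
 \qquad
 \hat H_n=0\vee\Bigl(\frac12+\frac1{2\log2}\log\frac{\mathbf V^{(2)}_n}{\mathbf V^{(2)}_{2n}}\Bigr)\wedge1 .
\end{equation}
Where the logarithm is undefined, $\hat H_n$ may be given any value in $[0,1]$.

Estimators of this kind go back to Istas and Lang \cite{IL97}. Almost sure rates for the model \eqref{eq:sde} were obtained in \cite{KM12,KSR17}, and the distribution of $\hat H_n$ was expanded for $X=B$ in \cite{MYY24}. For \eqref{eq:sde}, Yamagishi \cite[Theorem 1]{Yam24a} expanded the distribution of $\sqrt n(\hat H_n-H)$ around a mixed normal law. His error is $o(n^{-1/2})$, uniformly over measurable test functions of a given polynomial growth. His proof, the only one we know, verifies the hypotheses of the Nualart--Yoshida expansion of Skorohod integrals \cite{NY19} and then applies the perturbation theorem of \cite{SY03}. The many Sobolev estimates this requires come from a theory of exponents of weighted graphs, developed for the purpose.

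Here we prove the same expansion directly, with a smaller remainder. The leading part of the error is a randomly weighted sum of centered squares of Gaussian variables. We integrate by parts twice in each summand, in the direction of its own Gaussian variable. The weights hardly vary in these directions, so the terms in which they are differentiated can be discarded by the triangle inequality. Two terms remain. One gives the asymptotic variance and the other gives the third-order correction, and together they yield a differential equation for the characteristic function.

We use no general expansion theorem, no product formula for multiple integrals and no lemma of \cite{Yam24a}. Besides textbook Malliavin calculus and Young's inequality, we quote only the a priori bounds on the Malliavin derivatives of $X$ from \cite{HLN16}, on which the original proof also relies.

Section \ref{sec:main} states the theorem and outlines the argument, and Section \ref{sec:prelim} lists the quoted results. Section \ref{sec:sums} contains the estimate for weighted sums. The theorem is proved in Section \ref{sec:proof}, with three computations postponed to Section \ref{sec:tech}.

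We end with the origins of the ideas and some related work. Double integration by parts is the method of Nourdin and Nualart \cite[Theorem 3.1]{NN10} for mixed normal limits of double Skorohod integrals. There the second of our two terms is required to tend to zero, whereas here its leading part is computed. The interpolation in Proposition \ref{prop:cf} is a variant of those in \cite{NNP16,NY19}. Passing from characteristic functions to total variation at the cost of a small power is a known principle \cite{BCP20}; we prove the case we need. From \cite{Yam24a} we keep the Taylor expansions of the solution and of the logarithm, the kernel bounds in Lemma \ref{lem:kernel}, the direction $u$ in Lemma \ref{lem:decay}, and the freezing of the weights in Lemma \ref{lem:limits}. All of these are proved again below. The method of exponents is applied to other variations in \cite{YY22,Yam24b}. For expansions of Wiener functionals around a normal law, see \cite{TY23,Man26}.

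\subsection{Notations}
\begin{itemize}
\item $C_b^\infty$ is the set of smooth functions on $\bbR$ whose derivatives of all orders $q\ge0$ are bounded. We write $f_t=f(X_t)$ and $a=\sigma^2$.
\item $\phi(z;v)$ is the centered normal density with variance $v$, and $\ii=\sqrt{-1}$.
\item For bounded, compactly supported functions $f,g$ on $\bbR$,
\[
 \abr{f,g}=H(2H-1)\iint f(s)g(t)|s-t|^{2H-2}\,ds\,dt .
\]
We put $e=\one_{[0,1]}-\one_{[-1,0]}$ and $c=\abr{e,e}=4-2^{2H}$.
\item $\|\cdot\|_{q,p}$ is the norm of the Malliavin--Sobolev space $\bbD^{q,p}$. We write $F=O_M(\varepsilon)$ if $\|F\|_{q,p}\le C_{q,p}\,\varepsilon$ for all $q\ge0$ and $p\ge2$. Such bounds, and constants denoted by $C$, are always uniform in $n\ge2$, in time parameters and in grid indices.
\end{itemize}

\section{Main result and strategy}\label{sec:main}

Set $\bbV_n=n^{2H-1}\mathbf V^{(2)}_n$ and $\bbV_\infty=c\int_0^1a_t\,dt$. The following is assumed throughout.

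\begin{ass}\label{ass}
{\rm(i)} $\sigma,b\in C_b^\infty$. \quad {\rm(ii)} $\bbV_\infty^{-1}\in L^p$ for every $p<\infty$.
\end{ass}

To write down the approximate density, we need the even sequences
\[
 \hat\rho(\nu)=\abr{e,e(\cdot-\nu)},\qquad
 \tilde\rho(\nu)=2^{-2H}\abr{e,e((\cdot-\nu)/2)}\qquad(\nu\in\bbZ),
\]
which are absolutely summable by Lemma \ref{lem:kernel}. With all sums taken over $\bbZ$, let
\begin{gather*}
 \hat c=\sum_\nu\hat\rho(\nu)^2,\qquad \tilde c=\sum_\nu\tilde\rho(\nu)^2,\qquad
 S_0=\sum_{\mu,\nu}\hat\rho(\mu)\hat\rho(\mu-\nu)\hat\rho(\nu),\\
 S_1=\sum_{\mu,\nu}\hat\rho(\mu)\tilde\rho(2\mu-\nu)\tilde\rho(\nu),\qquad
 S_2=\sum_{\mu,\nu}\tilde\rho(\mu)\hat\rho(\mu-\nu)\tilde\rho(\nu),\\
 c_\infty=3\hat c-2^{2H+1}\tilde c,\qquad c_3=S_0-2^{2H+1}S_1+2^{2H}S_2,\qquad \theta=\hat c/c_\infty .
\end{gather*}
Lemma \ref{lem:limits} shows that $c_\infty>0$. Define the random variables
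\[
 G=\frac{c_\infty}{\bbV_\infty^2}\int_0^1a_t^2\,dt,\qquad
 \kappa=\frac{c_3}{\bbV_\infty^3}\int_0^1a_t^3\,dt,\qquad
 N=-\frac{c\,(a(X_0)+a(X_1))}{4\bbV_\infty},
\]
and the functions
\begin{equation}\label{eq:density}
 p^Z_n(z)=E\Bigl[\phi(z;G)\Bigl\{1+\frac1{\sqrt n}\Bigl(\kappa\Bigl(\frac{z^3}{G^3}-\frac{3z}{G^2}\Bigr)+\frac{Nz}G+\frac\theta2\Bigl(2z-\frac{z^3}G\Bigr)\Bigr)\Bigr\}\Bigr]
\end{equation}
and $p_n(z)=(2\log2)\,p_n^Z((2\log2)z)$. This is the density of \cite[Section 5.4]{Yam24a}, where $G$, $c_3$ and $N$ are called $G_\infty$, $c_{\tt qTor}$ and $\frac12A^{({\sf N})}$.

\begin{maintheorem}\label{thm:main}
Let Assumption \ref{ass} hold. For $M,\gamma>0$, let $\cale(M,\gamma)$ consist of the measurable functions $f$ on $\bbR$ with $|f(z)|\le M(1+|z|)^\gamma$ for all $z$. Then, for every $\beta\in(1/2,H)$,
\[
 \sup_{f\in\cale(M,\gamma)}\Bigl|E\bigl[f(\sqrt n(\hat H_n-H))\bigr]-\int_\bbR f(z)p_n(z)\,dz\Bigr|=O(n^{-\beta}).
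\]
In particular, the left-hand side is $o(n^{-1/2})$.
\end{maintheorem}

The last assertion is \cite[Theorem 1]{Yam24a}. That theorem also assumes that $G^{-1}$ has all moments, which is automatic by Lemma \ref{lem:limits}. Dropping the correction term in \eqref{eq:density} gives the mixed central limit theorem, with conditional variance $(2\log2)^{-2}G$.

The proof has three steps. First, outside a negligible event, $(2\log2)\sqrt n(\hat H_n-H)$ equals a smooth functional
\[
 Z_n=Q+n^{-1/2}\bigl(N-\tfrac12Q\bar Q\bigr)+O_M(n^{-H}),\qquad Q=\sum_jw_j(\xi_j^2-c).
\]
Here the $\xi_j$ are the normalized second-order differences of $B$, the weights $w_j$ are random, and $\bar Q$ is a sum of the same form. Second, if $\partial_j$ denotes differentiation in the direction of $\xi_j$, the identity $E[(\xi_j^2-c)\Phi]=E[\partial_j^2\Phi]$ gives
\[
 E[Qg(Q)]=E\Bigl[g'(Q)\sum_jw_j\partial_j^2Q+g''(Q)\sum_jw_j(\partial_jQ)^2\Bigr]+O(n^{-H})
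\]
for smooth $g$. The two sums equal $G$ and $3n^{-1/2}\kappa$ up to $O_M(n^{-H})$, and this determines the characteristic function of $Z_n$ to the required order. Third, Fourier inversion turns this into a bound for measurable test functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Malliavin calculus}
Let $\calh$ be the completion of the step functions on $[0,1]$ under $\abr{\cdot,\cdot}$. We regard $B$ as an isonormal process over $\calh$, with derivative $D$ and divergence $\delta$. The following facts are in \cite[Sections 1.3 and 1.5]{Nua06}. For $F\in\bbD^\infty$, $v\in\bbD^\infty(\calh)$ and $f\in\calh$,
\begin{equation}\label{eq:duality}
 E[F\delta(v)]=E\abr{DF,v},\qquad \delta(Fv)=F\delta(v)-\abr{DF,v},\qquad\delta(f)=B(f),
\end{equation}
and Meyer's inequalities give
\begin{equation}\label{eq:meyer}
 \|\delta(v)\|_{q,p}\le C_{q,p}\|v\|_{q+1,p}.
\end{equation}
Multiplication is continuous from $\bbD^{q,2p}\times\bbD^{q,2p}$ to $\bbD^{q,p}$, so orders $O_M$ multiply. If $F=O_M(1)$ and $f\in C_b^\infty$, then $f(F)=O_M(1)$.

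\subsection{Equations driven by fractional Brownian motion}

\begin{theorem}[{\cite[Section 3]{HLN16}}]\label{thm:apriori}
Let $\sigma,b\in C_b^\infty$ and $1/2<\beta<H$. Then $X_t\in\bbD^\infty$. For each $q\ge0$, the derivative $D^qX_t$ is a function $D_r^qX_t$ of $r\in[0,1]^q$ that vanishes outside $[0,t]^q$, and there is a random variable $\Theta_q$ with finite moments of all orders such that
\[
 |D_r^qX_s|\le\Theta_q,\qquad |D_r^qX_t-D_r^qX_s|\le\Theta_q(t-s)^\beta
 \qquad(0\le s\le t\le1,\ r\in[0,s]^q).
\]
\end{theorem}

Young's inequality holds for H\"older paths in Banach spaces paired by a continuous bilinear map, provided the sum of the exponents exceeds one \cite[Section 4.1 and Lemma 4.2]{FH20}. We apply it to multiplication in the spaces $\bbD^{q,p}$. Since $B_t-B_s=O_M(|t-s|^H)$, we obtain on any interval, for $\beta>1/2$ and $\varepsilon>0$,
\begin{equation}\label{eq:young}
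 Y_t-Y_s=O_M(\varepsilon|t-s|^\beta)\quad\Longrightarrow\quad
 \int_s^t(Y_r-Y_s)\,dB_r=O_M(\varepsilon|t-s|^{\beta+H}).
\end{equation}
The integral agrees with the pathwise one, because both are limits of the same Riemann sums.

\section{Order estimates of weighted sums}\label{sec:sums}

\subsection{Second-order differences and slow variables}
We index both grids at once. For $j=(m,\nu)\in\{1,2\}\times\bbZ$, put
\[
 h_j=\frac1{mn},\qquad t_j=\nu h_j,\qquad e_j=h_j^{-H}e\Bigl(\frac{\cdot-t_j}{h_j}\Bigr),\qquad \rho_{jk}=\abr{e_j,e_k}.
\]
Let $J_m=\{(m,\nu):1\le\nu\le mn-1\}$ and $J=J_1\cup J_2$. For $j\in J$ we write
\[
 \xi_j=B(e_j),\qquad \partial_jF=\abr{DF,e_j},\qquad f_j=f(X_{t_j}),\qquad
 \Delta_jY=Y_{t_j+h_j}-2Y_{t_j}+Y_{t_j-h_j}.
\]
Thus $\xi_j=h_j^{-H}\Delta_jB=O_M(1)$, $\partial_j\xi_k=\rho_{jk}$ and $\rho_{jj}=c$, and $\partial_j$ preserves orders $O_M$. Unless stated otherwise, the indices $j,k,l$ run over $J$, which has fewer than $3n$ elements.

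\begin{lemma}\label{lem:kernel}
Let $j,k\in\{1,2\}\times\bbZ$. Then $\abr{f,e_j}=\int f(t)K_j(t)\,dt$, where $K_j$ is odd about $t_j$ and $\|K_j\|_{L^1(\bbR)}\le Cn^{-H}$. Moreover,
\begin{equation}\label{eq:rho}
 |\rho_{jk}|\le C(1+n|t_j-t_k|)^{2H-3},\qquad \sum_{k\in\{1,2\}\times\bbZ}|\rho_{jk}|\le C .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, $K_j(t)=h_j^{H-1}K((t-t_j)/h_j)$ with
\[
 K(x)=H(2H-1)\int_0^1\bigl(|x-y|^{2H-2}-|x+y|^{2H-2}\bigr)\,dy .
\]
This function is odd and bounded. The mean value theorem, applied for $|x|\ge2$, gives $|K(x)|\le C(1+|x|)^{2H-3}$. All the claims follow, because $2H-3<-1$ and $\rho_{jk}=\int e_kK_j\,dt$.
\end{proof}

We call a family of random variables $F$ \emph{slow} if
\[
 \partial_{j_1}\cdots\partial_{j_q}F=O_M(n^{-qH})\qquad\text{for every }q\ge0 .
\]
Sums and products of two slow families are slow. If $F$ is slow, so is $n^H\partial_jF$.

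\begin{lemma}\label{lem:slow}
For $f\in C_b^\infty$, the variables $f_t$ and $\int_0^1f_t\,dt$ are slow. So are $\bbV_\infty^{-1}$, $G$, $\kappa$ and $N$.
\end{lemma}

\begin{proof}
The function $D^d\partial_{j_1}\cdots\partial_{j_q}X_t$ is obtained by integrating $q$ arguments of $D^{d+q}X_t$ against $K_{j_1},\dots,K_{j_q}$. It is therefore bounded by $C\Theta_{d+q}n^{-qH}$, and $X_t$ is slow. The rest follows from the chain rule, using Assumption \ref{ass}(ii) for $\bbV_\infty^{-1}$.
\end{proof}

\subsection{The basic estimate}

\begin{proposition}\label{prop:sum}
{\rm(i)} If $F_j=O_M(n^\alpha)$, then
\[
 \sum_jF_je_j=O_M(n^{\alpha+1/2})\qquad\text{and}\qquad
 \sum_jF_j\xi_j=\sum_j\partial_jF_j+O_M(n^{\alpha+1/2}).
\]
{\rm(ii)} If $(F_j)$ is slow, then $\sum_jF_j\xi_j$ and $\sum_jF_j(\xi_j^2-c)$ are $O_M(n^{1/2})$.
\end{proposition}

\begin{proof}
(i) Let $v=\sum_jF_je_j$. By \eqref{eq:rho}, the Hilbert space norms of its derivatives satisfy
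\[
 \|D^qv\|^2=\sum_{j,k}\rho_{jk}\abr{D^qF_j,D^qF_k}\le C\sum_j\|D^qF_j\|^2 .
\]
Taking $L^{p/2}$ norms gives $v=O_M(n^{\alpha+1/2})$. Now apply \eqref{eq:meyer} to $\delta(v)=\sum_j(F_j\xi_j-\partial_jF_j)$.

(ii) Apply (i) to $F_j$ and to $F_j\xi_j$. Up to $O_M(n^{1/2})$, the two sums equal $\sum_j\partial_jF_j$ and $\sum_j\xi_j\partial_jF_j$. These are $O_M(n^{1-H})$, and $1-H<1/2$.
\end{proof}

The proposition also covers sums over subsets of $J$, since some of the $F_j$ may be zero.

\section{Proof of the asymptotic expansion}\label{sec:proof}

We use Lemmas \ref{lem:variation} and \ref{lem:limits} below, whose proofs do not depend on the results of this section. For $j\in J_m$, define
\begin{equation}\label{eq:weights}
 \bar w_j=\frac{a_j}{m\sqrt n\,\bbV_\infty},\qquad w_j=(-1)^{m-1}\bar w_j,
\end{equation}
and put
\[
 Q=\sum_jw_j(\xi_j^2-c),\qquad \bar Q=\sum_j\bar w_j(\xi_j^2-c).
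\]
The families $\sqrt n\,w_j$ and $\sqrt n\,\bar w_j$ are slow. Hence $Q,\bar Q=O_M(1)$ by Proposition \ref{prop:sum}(ii).

\subsection{Stochastic expansion of $Z_n$}
Let $U_m=\sqrt n(\bbV_{mn}/\bbV_\infty-1)$ for $m=1,2$. Choose $\psi\in C_b^\infty$ with $\psi(x)=\log(1+x)$ near $0$, and set
\[
 Z_n=\sqrt n\bigl\{\psi(U_1/\sqrt n)-\psi(U_2/\sqrt n)\bigr\},\qquad Z_n^*=(2\log2)\sqrt n(\hat H_n-H).
\]

\begin{proposition}\label{prop:stoch}
We have $P[Z_n\ne Z_n^*]=O(n^{-L})$ for every $L>0$, and
\begin{equation}\label{eq:stoch}
 Z_n=Q+n^{-1/2}\bigl(N-\tfrac12Q\bar Q\bigr)+O_M(n^{-H}).
\end{equation}
\end{proposition}

\begin{proof}
With $A_m=(mn)^{-1}\sum_{j\in J_m}a_j$, Lemma \ref{lem:variation}(i) gives
\[
 U_m=\sum_{j\in J_m}\bar w_j(\xi_j^2-c)+\frac{c\sqrt n}{\bbV_\infty}\Bigl(A_m-\int_0^1a_t\,dt\Bigr)+O_M(n^{-H}).
\]
By Lemma \ref{lem:variation}(ii), it follows that
\[
 U_1-U_2=Q+n^{-1/2}N+O_M(n^{-H}),\qquad U_1+U_2=\bar Q+O_M(n^{1/2-H}).
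\]
In particular $U_m=O_M(1)$. Taylor's formula gives $\psi(x)=x-x^2/2+x^3\psi_3(x)$ with $\psi_3\in C_b^\infty$. Therefore
\[
 Z_n=(U_1-U_2)\Bigl(1-\frac{U_1+U_2}{2\sqrt n}\Bigr)+O_M(n^{-1}),
\]
which yields \eqref{eq:stoch}.

Before truncation, the estimator \eqref{eq:estimator} equals $H+(2\log2)^{-1}\log(\bbV_n/\bbV_{2n})$. Hence there is $\varepsilon>0$ such that $Z_n=Z_n^*$ whenever $|U_1|\vee|U_2|\le\varepsilon\sqrt n$. Markov's inequality proves the first claim.
\end{proof}

\subsection{Order estimates of the derivatives of $Q$}

\begin{lemma}\label{lem:Q}
We have $\partial_jQ=O_M(n^{-1/2})$. Moreover, with errors $O_M(n^{-H})$,
\[
 \sum_jw_j\partial_j^2Q\approx G,\qquad
 \sum_j\bar w_j\partial_j^2Q\approx\theta G,\qquad
 \sum_jw_j(\partial_jQ)^2\approx3n^{-1/2}\kappa .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{align}
 \partial_jQ&=2\sum_k\rho_{jk}w_k\xi_k+O_M(n^{-H}),\label{eq:dQ}\\
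 \partial_l\partial_jQ&=2\sum_k\rho_{jk}\rho_{kl}w_k+O_M(n^{-1/2-H}).\label{eq:ddQ}
\end{align}
By the Leibniz rule, the two remainders are, respectively,
\[
 \sum_k(\partial_jw_k)(\xi_k^2-c)\qquad\text{and}\qquad
 \sum_k(\partial_l\partial_jw_k)(\xi_k^2-c)+2\sum_k(\rho_{jk}\partial_lw_k+\rho_{lk}\partial_jw_k)\xi_k .
\]
The first two sums are $O_M(n^{-H})$ and $O_M(n^{-2H})$ by Proposition \ref{prop:sum}(ii). The third is $O_M(n^{-1/2-H})$ by \eqref{eq:rho}. This proves the claim.

The bound on $\partial_jQ$ follows from \eqref{eq:dQ} and \eqref{eq:rho}. The first two approximations follow from \eqref{eq:ddQ} and Lemma \ref{lem:limits}. For the third, substitute \eqref{eq:dQ} for one factor $\partial_jQ$:
\[
 \sum_jw_j(\partial_jQ)^2=\sum_kF_k\xi_k+O_M(n^{-H}),\qquad
 F_k=2w_k\sum_j\rho_{jk}w_j\partial_jQ=O_M(n^{-3/2}).
\]
By Proposition \ref{prop:sum}(i), $\sum_kF_k\xi_k=\sum_k\partial_kF_k+O_M(n^{-1})$. A derivative of a weight gains a factor $n^{-H}$, so \eqref{eq:ddQ} gives
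\[
 \partial_kF_k=4\sum_{j,l}w_jw_kw_l\,\rho_{jk}\rho_{kl}\rho_{lj}+O_M(n^{-3/2-H}).
\]
Sum over $k$ and apply Lemma \ref{lem:limits}.
\end{proof}

\subsection{Asymptotic expansion of the characteristic function}
Let $\lambda\in\bbR$ and $|s|\le|\lambda|$. We write $O_\lambda(\varepsilon)$ for a number bounded by $C(1+|\lambda|)^C\varepsilon$, where $C$ does not depend on $n$, $s$, $\lambda$ or the grid indices.

\begin{lemma}\label{lem:ibp}
Let $g(x)=e^{\ii sx}$ or $g(x)=xe^{\ii sx}$. Let $F\in\bbD^\infty$ be complex-valued, possibly depending on $n,s,\lambda$, with $\|\partial_j^qF\|_{L^2}=O_\lambda(n^{-qH})$ for $q=0,1,2$. Then
\begin{align}
 E[FQg(Q)]&=E\bigl[F\bigl(Gg'(Q)+3n^{-1/2}\kappa g''(Q)\bigr)\bigr]+O_\lambda(n^{-H}),\label{eq:ibp1}\\
 E[F\bar Qg(Q)]&=\theta E[FGg'(Q)]+O_\lambda(n^{-1/2}).\label{eq:ibp2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:duality}, $E[\xi_j\Phi]=E[\partial_j\Phi]$ for $\Phi\in\bbD^\infty$. Applying this twice gives $E[(\xi_j^2-c)\Phi]=E[\partial_j^2\Phi]$. For $\Phi=w_jFg(Q)$ we have
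\[
 \partial_j^2\Phi=Fw_j\bigl\{g'(Q)\partial_j^2Q+g''(Q)(\partial_jQ)^2\bigr\}
 +2\partial_j(w_jF)\,g'(Q)\,\partial_jQ+\partial_j^2(w_jF)\,g(Q).
\]
By H\"older's inequality, the last two terms have $L^1$ norms $O_\lambda(n^{-1-H})$ and $O_\lambda(n^{-1/2-2H})$. As $H>1/2$, their sum over $j$ contributes $O_\lambda(n^{-H})$. Lemma \ref{lem:Q} now gives \eqref{eq:ibp1}. For \eqref{eq:ibp2}, replace $w_j$ by $\bar w_j$ and note that $\sum_j\bar w_j(\partial_jQ)^2=O_M(n^{-1/2})$ by the triangle inequality.
\end{proof}

The Fourier transform of $(-\partial_z)^q\phi(z;G)$ is $(\ii\lambda)^qe^{-\lambda^2G/2}$. Also $-\partial_z\phi=(z/G)\phi$ and $-\partial_z^3\phi=(z^3/G^3-3z/G^2)\phi$. Hence $\widehat{p}_n^{\,Z}(\lambda)=\int e^{\ii\lambda z}p_n^Z(z)\,dz$ is given by
\begin{equation}\label{eq:phat}
 \widehat{p}_n^{\,Z}(\lambda)=E\Bigl[e^{-\lambda^2G/2}\Bigl\{1+\frac1{\sqrt n}\Bigl((\ii\lambda)^3\kappa+\ii\lambda N-\frac{\ii\lambda\theta}2(G-\lambda^2G^2)\Bigr)\Bigr\}\Bigr].
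\end{equation}

\begin{proposition}\label{prop:cf}
$E[e^{\ii\lambda Z_n}]=\widehat{p}_n^{\,Z}(\lambda)+O_\lambda(n^{-H})$.
\end{proposition}

\begin{proof}
Let $F$ be slow, and put
\[
 \Lambda(s)=\tfrac12(\ii s)^2G+n^{-1/2}(\ii s)^3\kappa,\qquad F_s=Fe^{\Lambda(\lambda)-\Lambda(s)} .
\]
For $|s|\le|\lambda|$ the exponential has modulus at most one. Since $G$ and $\kappa$ are slow, $F_s$ satisfies the hypothesis of Lemma \ref{lem:ibp}. By \eqref{eq:ibp1},
\[
 \frac d{ds}E[F_se^{\ii sQ}]=\ii E\bigl[F_s\bigl(Q-\ii sG-3n^{-1/2}(\ii s)^2\kappa\bigr)e^{\ii sQ}\bigr]=O_\lambda(n^{-H}).
\]
Integrating from $0$ to $\lambda$ and using $|e^{\ii x}-1-\ii x|\le x^2$, we get
\begin{equation}\label{eq:cfQ}
 E[Fe^{\ii\lambda Q}]=E\bigl[Fe^{-\lambda^2G/2}\bigl(1+n^{-1/2}(\ii\lambda)^3\kappa\bigr)\bigr]+O_\lambda(n^{-H}).
\end{equation}
Next, \eqref{eq:stoch} implies
\[
 E[e^{\ii\lambda Z_n}]=E[e^{\ii\lambda Q}]+\frac{\ii\lambda}{\sqrt n}E\bigl[\bigl(N-\tfrac12Q\bar Q\bigr)e^{\ii\lambda Q}\bigr]+O_\lambda(n^{-H}).
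\]
By \eqref{eq:ibp2} with $F=1$ and then \eqref{eq:ibp1} with $F=G$,
\begin{align*}
 E[\bar QQe^{\ii\lambda Q}]&=\theta E[G(1+\ii\lambda Q)e^{\ii\lambda Q}]+O_\lambda(n^{-1/2})\\
 &=\theta E[(G-\lambda^2G^2)e^{\ii\lambda Q}]+O_\lambda(n^{-1/2}).
\end{align*}
Applying \eqref{eq:cfQ} with $F=1,N,G,G^2$ gives \eqref{eq:phat}, up to $O_\lambda(n^{-H})$.
\end{proof}

\subsection{Asymptotic expansion of the error of the estimator}
To invert the Fourier transform we need decay in $\lambda$. It comes from the usual localized integration by parts.

\begin{lemma}\label{lem:decay}
There are random variables $\chi_n\in[0,1]$ such that, for every $L>0$,
\[
 P[\chi_n\ne1]=O(n^{-L}),\qquad |E[\chi_ne^{\ii\lambda Z_n}]|\le C_L(1+|\lambda|)^{-L}.
\]
\end{lemma}

\begin{proof}
Let $u=\sum_jw_j\xi_je_j$ and $\Gamma=\abr{DZ_n,u}$. By Proposition \ref{prop:sum}(i), $u=O_M(1)$. Use \eqref{eq:stoch}, then Proposition \ref{prop:sum}(i) with $F_j=w_j\partial_jQ=O_M(n^{-1})$, and then Lemma \ref{lem:Q}. With errors $O_M(n^{-1/2})$, this gives
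\[
 \Gamma\approx\sum_j(w_j\partial_jQ)\xi_j\approx\sum_j\partial_j(w_j\partial_jQ)\approx G .
\]
By Lemma \ref{lem:limits}, $G\ge G_0$ for a constant $G_0>0$. Thus $P[\Gamma<G_0/2]=O(n^{-L})$ for every $L$.

Choose a smooth $\chi:\bbR\to[0,1]$ that vanishes on $(-\infty,G_0/4]$ and equals $1$ on $[G_0/2,\infty)$. Choose $\iota\in C_b^\infty$ with $\iota(x)=1/x$ for $x\ge G_0/4$. Put $\chi_n=\chi(\Gamma)$ and $v=\iota(\Gamma)u=O_M(1)$, and define
\[
 \Psi_0=\chi_n,\qquad \Psi_{q+1}=\delta(\Psi_qv)=\Psi_q\delta(v)-\abr{D\Psi_q,v}.
\]
By induction, $\Psi_q$ is a linear combination of $\chi(\Gamma),\dots,\chi^{(q)}(\Gamma)$ with coefficients $O_M(1)$. It therefore vanishes on $\{\Gamma\le G_0/4\}$, and outside this event $\abr{DZ_n,v}=1$. By \eqref{eq:duality}, $E[\Psi_{q+1}e^{\ii\lambda Z_n}]=\ii\lambda E[\Psi_qe^{\ii\lambda Z_n}]$. Hence $|\lambda|^q|E[\chi_ne^{\ii\lambda Z_n}]|\le E|\Psi_q|\le C_q$ for every $q$.
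\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta'\in(\beta,H)$ and let $d_n(\lambda)=|E[\chi_ne^{\ii\lambda Z_n}]-\widehat p_n^{\,Z}(\lambda)|$. Proposition \ref{prop:cf}, Lemma \ref{lem:decay}, and \eqref{eq:phat} with $G\ge G_0$ give
\[
 d_n(\lambda)\le Cn^{-H}(1+|\lambda|)^C\qquad\text{and}\qquad d_n(\lambda)\le C_L(1+|\lambda|)^{-L}\quad(L>0).
\]
Raise these bounds to the powers $\beta'/H$ and $1-\beta'/H$, multiply them, and take $L$ large. The result is $d_n(\lambda)\le Cn^{-\beta'}(1+|\lambda|)^{-2}$. By Fourier inversion, the measure $E[\chi_n;\,Z_n\in dz]$ has a density $\pi_n$ with
\[
 \sup_z|\pi_n(z)-p_n^Z(z)|\le Cn^{-\beta'}.
\]
Each absolute moment of $\pi_n$ is bounded in $n$, because $Z_n=O_M(1)$. The same holds for $|p_n^Z|$, because $G\ge G_0$ and $G,\kappa,N$ have all moments. Splitting the integral at $|z|=n^\varepsilon$, where $\varepsilon=(\beta'-\beta)/(\gamma+1)$, we obtain for large $L$
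\[
 \int_\bbR(1+|z|)^\gamma|\pi_n(z)-p_n^Z(z)|\,dz\le Cn^{\varepsilon(\gamma+1)-\beta'}+C_Ln^{-\varepsilon L}=O(n^{-\beta}).
\]
Finally, $|Z_n|$ and $|Z_n^*|$ are at most $C\sqrt n$. Uniformly in $f\in\cale(M,\gamma)$ we therefore have
\[
 \bigl|E[f(Z_n^*)]-E[\chi_nf(Z_n)]\bigr|\le Cn^{\gamma/2}\bigl(P[Z_n\ne Z_n^*]+P[\chi_n\ne1]\bigr)=O(n^{-1}).
\]
This proves the expansion for $Z_n^*$ with density $p_n^Z$. Rescaling by $2\log2$ gives the theorem.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

\subsection{Increments of the solution}

\begin{lemma}\label{lem:sde}
Let $f\in C_b^\infty$ and $j\in J$.
\begin{itemize}
\item[\rm(i)] $f_t-f_s=O_M(|t-s|^H)$.
\item[\rm(ii)] $\Delta_jf(X)=h_j^H(f'\sigma)_j\xi_j+O_M(n^{-2H})$.
\item[\rm(iii)] The remainder $R_j=h_j^{-H}\Delta_jX-\sigma_j\xi_j$ satisfies
\[
 R_j=O_M(n^{-H}),\qquad \partial_jR_j=\tfrac c2h_j^H(\sigma'\sigma)_j\xi_j+O_M(n^{-2H}).
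\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s<t$ and $1/2<\beta<H$. By Theorem \ref{thm:apriori},
\[
 |D_r^q(X_t-X_s)|\le\Theta_q\Bigl((t-s)^\beta+\sum_{d=1}^q\one_{(s,t]}(r_d)\Bigr).
\]
The inner product has a positive kernel and $\|\one_{(s,t]}\|_\calh=(t-s)^H$, so $X_t-X_s=O_M(|t-s|^\beta)$. Any such bound passes to
\[
 f_t-f_s=(X_t-X_s)\int_0^1f'(X_s+y(X_t-X_s))\,dy .
\]
Now \eqref{eq:sde} and \eqref{eq:young} give $X_t-X_s=\sigma_s(B_t-B_s)+O_M(|t-s|)$. This improves the exponent to $H$.

(ii) Put $s=t_j$, $h=h_j$ and $W_t=B_t-B_s$. Say that a process $Y$ on $I=[s-h,s+h]$ has \emph{order} $q$ if
\[
 Y_s=0,\qquad Y_t-Y_{t'}=O_M\bigl(h^{(q-1)H}|t-t'|^H\bigr)\qquad(t,t'\in I).
\]
Then $Y_t=O_M(h^{qH})$, and by \eqref{eq:young} both $\int_s^tY_r\,dB_r$ and $\int_s^tY_r\,dr$ have order $q+1$. By (i), $f_t-f_s$ has order $1$ for every $f\in C_b^\infty$. The chain rule $df_t=(f'\sigma)_t\,dB_t+(f'b)_t\,dt$ thus gives
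\begin{equation}\label{eq:taylor1}
 f_t-f_s=(f'\sigma)_sW_t+(f'b)_s(t-s)+\text{a process of order }2 .
\end{equation}
Adding the values at $t=s+h$ and $t=s-h$ proves (ii).

(iii) Insert \eqref{eq:taylor1}, for $f=\sigma$ and $f=b$, into \eqref{eq:sde}. For $t\in I$,
\begin{align*}
 X_t-X_s={}&\sigma_sW_t+b_s(t-s)+\tfrac12(\sigma'\sigma)_sW_t^2+(\sigma'b)_s\int_s^t(r-s)\,dB_r\\
 &+(b'\sigma)_s\int_s^t(t-r)\,dB_r+\tfrac12(b'b)_s(t-s)^2+O_M(h^{3H}).
\end{align*}
Introduce the Gaussian variables
\[
 \eta=h^{-1-H}\int_I|r-s|\,dB_r,\qquad \eta'=h^{-1-H}\int_I(h-|r-s|)\,dB_r,
\]
which are $O_M(1)$. Note that $W_{s+h}+W_{s-h}=h^H\xi_j$ and $W_{s+h}-W_{s-h}=h^H(\eta+\eta')$. Adding the expansions at $t=s\pm h$, we find
\[
 R_j=\tfrac14h^H(\sigma'\sigma)_j\bigl(\xi_j^2+(\eta+\eta')^2\bigr)+h(\sigma'b)_j\eta+h(b'\sigma)_j\eta'+h^{2-H}(b'b)_j+O_M(n^{-2H}).
\]
Every term is $O_M(n^{-H})$. The integrands of $\eta$ and $\eta'$ are even about $t_j$, while $K_j$ is odd, so $\partial_j\eta=\partial_j\eta'=0$. The coefficients are slow, so differentiating them contributes $O_M(n^{-2H})$. The only other contribution to $\partial_jR_j$ from the explicit terms comes from $\partial_j(\xi_j^2)=2c\xi_j$.
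\end{proof}

\subsection{Decomposition of the quadratic variation}

\begin{lemma}\label{lem:variation}
For $m=1,2$, let $A_m=(mn)^{-1}\sum_{j\in J_m}a_j$.
\begin{itemize}
\item[\rm(i)] $\bbV_{mn}=(mn)^{-1}\sum_{j\in J_m}a_j\xi_j^2+O_M(n^{-1/2-H})$.
\item[\rm(ii)] $A_m=\int_0^1a_t\,dt+O_M(n^{-H})$, and $A_1-A_2=-\dfrac{a(X_0)+a(X_1)}{4n}+O_M(n^{-1/2-H})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In this part, sums run over $J_m$. We have $\bbV_{mn}=(mn)^{-1}\sum_j(\sigma_j\xi_j+R_j)^2$. The sum $\sum_jR_j^2$ is $O_M(n^{1-2H})$, and $1-2H<1/2-H$. For the cross term, Proposition \ref{prop:sum}(i) and Lemma \ref{lem:sde}(iii) give
\begin{align*}
 \sum_j\sigma_jR_j\xi_j&=\sum_j\partial_j(\sigma_jR_j)+O_M(n^{1/2-H})\\
 &=\frac c2(mn)^{-H}\sum_j(\sigma'\sigma^2)_j\xi_j+O_M(n^{1/2-H}).
\end{align*}
By Proposition \ref{prop:sum}(ii), this is $O_M(n^{1/2-H})$.

(ii) The first claim follows from Lemma \ref{lem:sde}(i). For the second, let $J'$ consist of the indices $(2,\nu)\in J_2$ with $\nu$ odd. Comparing the coefficients of each $a(X_{\nu/2n})$ shows that
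\[
 4n(A_1-A_2)+a(X_0)+a(X_1)=\sum_{j\in J'}\Delta_ja(X).
\]
The right-hand side is $O_M(n^{1/2-H})$ by Lemma \ref{lem:sde}(ii) and Proposition \ref{prop:sum}(ii).
\end{proof}

\subsection{Limits of functionals}

\begin{lemma}\label{lem:limits}
We have $c_\infty>0$ and $G\ge G_0:=c_\infty/c^2$. With errors $O_M(n^{-H})$, the weights \eqref{eq:weights} satisfy
\[
 2\sum_{j,k}w_jw_k\rho_{jk}^2\approx G,\qquad
 2\sum_{j,k}\bar w_jw_k\rho_{jk}^2\approx\theta G,\qquad
 4\sqrt n\sum_{j,k,l}w_jw_kw_l\,\rho_{jk}\rho_{kl}\rho_{lj}\approx3\kappa .
\]
\end{lemma}

\begin{proof}
For $q\in\{2,3\}$ and $\mathbf m=(m_1,\dots,m_q)\in\{1,2\}^q$, consider
\[
 \Sigma_{\mathbf m}=\frac1n\sum_{j_1\in J_{m_1}}\cdots\sum_{j_q\in J_{m_q}}a_{j_1}\cdots a_{j_q}\,\rho_{j_1j_2}\cdots\rho_{j_qj_1}.
\]
Since $q\le3$, this is symmetric in $\mathbf m$, and we may assume $m_1\le\dots\le m_q$.

Fix $j_1$ and $d\in\{2,\dots,q\}$. The product of correlations contains a factor $\rho_{j_1j_d}$. By \eqref{eq:rho}, the product of the other $q-1$ factors has a bounded absolute sum over $j_2,\dots,j_q$, even on the infinite grids. This allows two simplifications.
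\begin{itemize}
\item We may replace $a_{j_d}$ by $a_{j_1}$. As $2H-3<-H$, we have $|\rho_{j_1j_d}|\,|t_{j_1}-t_{j_d}|^H\le Cn^{-H}$. By Lemma \ref{lem:sde}(i), $\Sigma_{\mathbf m}$ changes by $O_M(n^{-H})$.
\item After these replacements, we may let $j_d$ range over $\{m_d\}\times\bbZ$. For $j_d\notin J$ we have $|\rho_{j_1j_d}|\le C(1+n\min(t_{j_1},1-t_{j_1}))^{2H-3}$, and these bounds have a bounded sum over $j_1$. So $\Sigma_{\mathbf m}$ changes by $O_M(n^{-1})$.
\end{itemize}
By scaling, $\rho_{jk}=\hat\rho(\mu-\nu)$ for $j=(m,\mu)$, $k=(m,\nu)$, and $\rho_{jk}=2^H\tilde\rho(2\mu-\nu)$ for $j=(1,\mu)$, $k=(2,\nu)$. Since $m_1$ is the smallest entry of $\mathbf m$, the completed sum of correlations does not depend on $j_1$. What remains is the Riemann sum $n^{-1}\sum_{j_1}a_{j_1}^q=m_1\int_0^1a_t^q\,dt+O_M(n^{-H})$. Therefore
\[
 \Sigma_{\mathbf m}=\tau_{\mathbf m}\int_0^1a_t^q\,dt+O_M(n^{-H}),
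\]
with the constants
\[
 \begin{array}{c|ccc|cccc}
 \mathbf m&11&12&22&111&112&122&222\\\hline
 \tau_{\mathbf m}&\hat c&2^{2H}\tilde c&2\hat c&S_0&2^{2H}S_1&2^{2H}S_2&2S_0
 \end{array}
\]

The matrix $(\Sigma_{mm'})$ is the Gram matrix of the two tensors $n^{-1/2}\sum_{j\in J_m}a_j\,e_j\otimes e_j$. Letting $n\to\infty$ gives $\tau_{12}^2\le\tau_{11}\tau_{22}$, that is, $2^{2H}\tilde c\le\sqrt2\,\hat c$. Hence $c_\infty\ge(3-2\sqrt2)\hat c>0$. The bound $G\ge c_\infty/c^2$ follows from $\int_0^1a_t^2\,dt\ge(\int_0^1a_t\,dt)^2$.

Finally, each index in $J_2$ carries a factor $-\frac12$ in $w_j$ and $\frac12$ in $\bar w_j$. The three approximations thus follow from
\begin{gather*}
 2\bigl(\tau_{11}-\tau_{12}+\tfrac14\tau_{22}\bigr)=c_\infty,\qquad
 2\bigl(\tau_{11}-\tfrac14\tau_{22}\bigr)=\hat c=\theta c_\infty,\\
 4\bigl(\tau_{111}-\tfrac32\tau_{112}+\tfrac34\tau_{122}-\tfrac18\tau_{222}\bigr)=3c_3 .\qedhere
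\end{gather*}
\end{proof}

\end{document}
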